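\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\z}[1]{\zeta_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\title{Fourth-order Coulomb correction and the leading N$^4$LO $\beta$-terms for $\Upsilon(1S)$ leptonic decay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The decay rate $\Gamma(\Upsilon(1S)\to\ell^+\ell^-)$ is known to N$^3$LO, and its predictions under the principle of maximum conformality (PMC) are limited by the unknown $\beta$-terms of the next order. We calculate in closed form the complete N$^4$LO Coulomb correction to the $1S$ wavefunction at the origin, with up to four insertions of the running static potential. Together with the hard-gluon bubble chain, it fixes the $n_f^4$ and $n_f^3$ terms of the N$^4$LO rate. In the $V$-scheme these terms contain no unknown constant. In the $\MS$ scheme the $n_f^3$ term contains one coefficient of the four-loop static potential. The leading PMC scale is thereby determined to N$^3$LL accuracy. It moves from $1.31$ to $1.23$ GeV, which changes the PMC rate by more than its quoted error. In the series for $\ln\Gamma$ the new terms raise the rate by $13\%$, to $1.16^{+0.03}_{-0.08}\pm0.25$ keV. The first error is the scale dependence and the second is an estimate of the N$^4$LO terms that remain unknown.
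\end{abstract}

\maketitle

\section{Introduction}

The leptonic decay of $\Upsilon(1S)$ tests perturbative bound-state theory at the hard, soft and ultrasoft scales at once. Within non-relativistic QCD~\cite{BBL} and potential NRQCD~\cite{PS}, its rate has been calculated to N$^3$LO~\cite{Beneke14}. The result is $1.04$ keV in the pole-mass scheme. The measured value is $1.340(18)$ keV~\cite{PDG}, and lattice QCD gives $1.292(37)(3)$ keV~\cite{HPQCD}.

Shen {\it et al.}~\cite{Shen} applied the multi-scale PMC~\cite{BMW} to this series and found $1.270^{+0.137}_{-0.187}$ keV. They traced the sizable residual scale dependence to the missing higher-order $\beta$-terms. Huang {\it et al.}~\cite{Huang} later used the single-scale PMC and found $1.262^{+0.195}_{-0.175}$ keV. Both analyses have the same N$^3$LO input, so both know the leading PMC scale only to N$^2$LL accuracy.

The highest powers of $\beta_0$ come from the Coulomb corrections to the wavefunction at the origin. These are known analytically through third order~\cite{BKS,PSS}. Higher orders have been included by solving the Schr\"odinger equation numerically~\cite{BKS,KPS}, without giving the series coefficients. Recent N$^4$LO work concerns the Hamiltonian and the level splittings~\cite{SU,EMPP}. We know of no published fourth-order result for the wavefunction at the origin.

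In this paper we calculate that correction and use it to extend the PMC analysis by one order. Expansions in Laguerre functions, and the generation of logarithms from powers of $r$, are familiar from the lower orders~\cite{Ynd,BKS,PSS}. The fourth order becomes tractable through a commutator identity that replaces each further insertion by cumulative sums. We do not obtain the complete N$^4$LO rate: its non-Coulomb terms with at most two powers of $n_f$ remain unknown.

Section II gives the method and the analytic results, Sec.~III the numerical results, and Sec.~IV a summary. The appendices contain the sums and the hard-gluon chain.

\section{Calculation technology}

The rate is~\cite{Beneke14}
\begin{equation}
\Gamma=\frac{4\pi\alpha^2}{9m_b^2}\,|\psi_1(0)|^2\,c_v\Big[c_v-\frac{E_1}{m_b}\Big(c_v+\frac{d_v}{3}\Big)+\cdots\Big], \label{master}
\end{equation}
where $m_b$ is the pole mass, $E_1$ is the binding energy, and $c_v$, $d_v$ are matching coefficients. We write $a_s=\alpha_s/4\pi$ and $da_s/d\ln\mu^2=-\sum_i\beta_ia_s^{i+2}$. We also write $\z{k}=\zeta(k)$ and $\z{6,2}=\sum_{i>j>0}i^{-6}j^{-2}=0.01781974$.

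\subsection{The Coulomb correction}

The Coulomb part $\psi_C$ of the wavefunction is the ground state of $-\nabla^2/m_b+V$, where
\begin{equation}
\tilde V(q)=-\frac{4\pi C_F\alpha_V(q)}{q^2},\qquad
\alpha_V(q)=\alpha_s(q)\Big[1+\sum_{k\ge1}a_k\,a_s^k(q)\Big].
\end{equation}
The coefficients $a_1,a_2,a_3$ are known~\cite{Pot}. We group the ultrasoft logarithms of the potential, which start at three loops, with the non-Coulomb terms. Define the Bohr scale $\mu_V$ and the coefficients $v_k=O(\alpha_s^k)$ by
\begin{equation}
\mu_V=m_bC_F\alpha_V(\mu_V),\qquad
\alpha_V(\mu_Ve^{-t})=\alpha_V(\mu_V)\Big[1+\sum_{k\ge1}v_kt^k\Big]. \label{vdef}
\end{equation}
A multi-index labels a monomial. For example, $R_{112}$ multiplies $v_{112}=v_1^2v_2$, which is of fourth order. For arbitrary $v_k$ our main result is
\begin{equation}
|\psi_C(0)|^2=\frac{\mu_V^3}{8\pi}\exp\Big[\sum_IR_Iv_I+O(\alpha_s^5)\Big]. \label{main}
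\end{equation}
The coefficients through third order are
\begin{align}
R_1&=2-2\z2,\qquad R_2=-2+\tfrac12\z2+4\z3,\qquad R_{11}=\z2+\z3-\tfrac52\z4,\nonumber\\
R_3&=9\z2+12\z3-\tfrac{69}2\z4,\qquad R_{12}=-4-\tfrac{23}2\z2+\tfrac{47}2\z4-4\z5,\nonumber\\
R_{111}&=\tfrac{25}6+5\z2-8\z3-\tfrac94\z4-\z5+\z2\z3+\tfrac{19}{12}\z6-2\z3^2, \label{Rlow}
\end{align}
and those of fourth order are
\begin{align}
R_4&=-18\z2-\tfrac{429}8\z4+48\z5+36\z2\z3=33.307092,\nonumber\\
R_{13}&=6+24\z2+\tfrac{207}2\z4-63\z2\z3-\tfrac{247}8\z6=1.518231,\nonumber\\
R_{22}&=2+5\z2+20\z3+\tfrac{873}{16}\z4-58\z5-18\z2\z3+\tfrac{17}6\z6=0.469254,\nonumber\\
R_{112}&=-7-\tfrac{45}2\z2-50\z3-\tfrac{185}2\z4+43\z5+73\z2\z3+\tfrac{203}6\z6-\z3^2\nonumber\\
&\quad-84\z7-98\z2\z5+181\z3\z4=1.303308,\nonumber\\
R_{1111}&=\tfrac12+6\z2+26\z3+14\z4-18\z5-16\z2\z3-32\z6+\tfrac{29}2\z3^2+\tfrac{43}4\z7+3\z2\z5-9\z3\z4\nonumber\\
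&\quad-\tfrac{1063}{16}\z8+66\z3\z5-6\z2\z3^2-26\z{6,2}=-0.048885. \label{Rfour}
\end{align}

To derive them, write the energy as $-Q^2/4m_b$ with $Q=\mu_Ve^{\tau}$, and put $x=Qr$ and $\psi_C\propto e^{-x/2}h(x)$. The Schr\"odinger equation becomes
\begin{equation}
Kh=\delta\,h,\qquad K=-x\partial_x^2-(2-x)\partial_x,\qquad 1+\delta=-\frac{m_b\,rV(r)}{Q}. \label{sturm}
\end{equation}
Under the Fourier transform, a term $(Q/q)^u$ in $\alpha_V$ gives $-rV/C_F=\Omega(u)\,e_u$, where
\begin{equation}
\Omega(u)=\frac{1+u}{\cos(\pi u/2)},\qquad e_u=\frac{x^u}{\Gamma(2+u)}=\sum_kP_k\frac{u^k}{k!}.
\end{equation}
Here $P_k$ is a polynomial in $\ell=P_1=\ln x+\gamma_E-1$. Hence $\delta=d_0+\sum_{k\ge1}d_kP_k$, with
\begin{equation}
1+d_0=e^{-\tau}w(-\tau),\qquad d_k=\frac{e^{-\tau}}{k!}\,w^{(k)}(-\tau),\qquad
w(t)=\Omega(\partial_t)\Big[1+\sum_kv_kt^k\Big]. \label{dk}
\end{equation}

The operator $K$ is symmetric under $\ip{f}{f'}=\int_0^\infty dx\,xe^{-x}ff'$, and $KL_n^{(1)}=nL_n^{(1)}$. We describe a function by its components $f_n=\ip{L_n^{(1)}}{f}$, so that
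\begin{equation}
\ip{f}{f'}=\sum_{n\ge0}\frac{f_nf'_n}{n+1},\qquad
(e_u)_n=\frac{(-u)_n}{n!},\qquad \Big(\frac{e_u}{x}\Big)_n=\frac{(1-u)_n}{(1+u)\,n!}. \label{comp}
\end{equation}
Let $G$ multiply $f_n$ by $1/n$ for $n\ge1$ and remove $f_0$. With the normalization $h_0=1$, Eq.~(\ref{sturm}) is equivalent to
\begin{equation}
h=1+G\,\delta h,\qquad \ip{1}{\delta h}=0. \label{iter}
\end{equation}
Iteration gives $h$ and $\epsilon\equiv-d_0$ as series in $d_1,d_2,\dots$. The quantity we need is
\begin{equation}
|\psi_C(0)|^2=\frac{Q^3}{8\pi}\,\frac{A^2}{N},\qquad A=h(0),\qquad N=\tfrac12\ip{h}{xh}. \label{psi}
\end{equation}

Three identities reduce this to single sums.

(i) The function $\chi=1/x-\ell-1$ obeys $K\chi=-1$ for $x>0$, and its components are $\chi_0=0$ and $\chi_n=1+1/n$. In Green's identity for $\chi$ and $h$ the boundary term at $x=0$ is $h(0)$. Therefore
\begin{equation}
A=1+\ip{\chi}{\delta h}. \label{Aid}
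\end{equation}

(ii) The virial theorem gives $N=\ip{h}{(1+\delta+x\delta')h}$. We have $\ip{h}{(1+\delta)h}=\ip{h}{(1+K)h}$ and $x\partial_xP_k=kP_{k-1}$. The Hellmann--Feynman theorem gives $\ip{h}{P_kh}=\ip{h}{h}\,\partial\epsilon/\partial d_k$. Therefore
\begin{equation}
N=\sum_{n\ge0}h_n^2+\ip{h}{h}\Big(d_1+2d_2\frac{\partial\epsilon}{\partial d_1}+3d_3\frac{\partial\epsilon}{\partial d_2}+\cdots\Big). \label{Nid}
\end{equation}

(iii) Direct differentiation gives $[K,\ell]=1-1/x-2\partial_x$. Using $\partial_xL^{(1)}_n=-\sum_{j<n}L^{(1)}_j$ and $\int_0^\infty dx\,e^{-x}L^{(1)}_jL^{(1)}_n=\min(j,n)+1$, we obtain
\begin{equation}
n\,(\ell f)_n=(\ell Kf)_n+(n+1)\sum_{j>n}\frac{f_j}{j+1}-\sum_{j<n}f_j. \label{comm}
\end{equation}
This expresses the action of $\ell$ on $Gf$ through its action on $f$ and two cumulative sums.

Appendix~\ref{appA} applies these identities through fourth order. It gives $\Phi=\ln(A^2/N)$ as a series in the $d_k$, and then solves Eq.~(\ref{dk}) for $\tau$ and $d_k$ in terms of the $v_k$. The combination $3\tau+\Phi$ is the exponent in Eq.~(\ref{main}).

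The terms linear in the $v_k$ can be found to all orders. At first order $\delta=\Omega e_u$ gives $\tau=\Omega$, $A=1-\Omega S_1(u)$ and $N=1+u\Omega$, where $S_1(u)=\sum_{j\ge1}[1/j-1/(j+u)]$. Thus
\begin{equation}
\sum_{k\ge1}R_k\frac{u^k}{k!}=\Omega(u)\,[\,3-u-2S_1(u)\,]-3, \label{lin}
\end{equation}
in agreement with $R_1,\dots,R_4$ above. The pole of $\Omega$ at $u=1$ cancels, as it must, because a constant potential does not change the wavefunction. The pole at $u=-1$ gives $R_k\simeq(4/\pi)(-1)^kk!$ at large $k$.

\subsection{The $V$ and $\MS$ schemes}

Let $a_V=\alpha_V(\mu_V)/4\pi$ and $b_i=2\beta_i^Va_V^{i+1}$. Here $\beta^V_{0,1}=\beta_{0,1}$ and~\cite{KM}
\begin{equation}
\beta_2^V=\beta_2-a_1\beta_1+(a_2-a_1^2)\beta_0,\qquad
\beta_3^V=\beta_3-2a_1\beta_2+a_1^2\beta_1+(2a_3-6a_1a_2+4a_1^3)\beta_0.
\end{equation}
The renormalization group equation gives
\begin{equation}
v_1=b_0+b_1+b_2+b_3,\quad v_2=b_0^2+\tfrac52b_0b_1+3b_0b_2+\tfrac32b_1^2,\quad
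v_3=b_0^3+\tfrac{13}3b_0^2b_1,\quad v_4=b_0^4.
\end{equation}
Expanding $|\psi_C(0)|^2=(\mu_V^3/8\pi)(1+\sum_kf_k^Va_V^k)$, we find
\begin{align}
f_4^V&=4(1-\z2)\beta_3^V+(-8-18\z2+56\z3+20\z4)\big(\beta_0\beta_2^V+\tfrac12\beta_1^2\big)\nonumber\\
&\quad+\big(-92+202\z2+496\z3-662\z4-136\z5-248\z2\z3+108\z6-48\z3^2\big)\beta_0^2\beta_1\nonumber\\
&\quad+\big(8+72\z2+64\z3-404\z4+80\z5-104\z2\z3+\tfrac{1715}3\z6+352\z3^2-1172\z7-1360\z2\z5\nonumber\\
&\qquad+2872\z3\z4-\tfrac{3734}3\z8+1056\z3\z5-32\z2\z3^2-416\z{6,2}\big)\beta_0^4\nonumber\\
&=-2.57974\,\beta_3^V+51.3528\big(\beta_0\beta_2^V+\tfrac12\beta_1^2\big)-470.879\,\beta_0^2\beta_1+951.662\,\beta_0^4. \label{fV}
\end{align}
Every coefficient in Eq.~(\ref{fV}) is known. As a check, the same expansion gives
\begin{equation}
f_3^V\supset(-4-19\z2+48\z3+20\z4)\beta_0\beta_1+(-20+44\z2+112\z3-126\z4-40\z5-72\z2\z3+36\z6-16\z3^2)\beta_0^3,
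\end{equation}
which agrees term by term with Eq.~(29) of Ref.~\cite{BKS} for the ground state.

In the $\MS$ scheme we use the scale $\mu_s=m_bC_F\alpha_s(\mu_s)$ and write
\begin{equation}
|\psi_C(0)|^2=\frac{\mu_s^3}{8\pi}\exp\sum_k\rho_ka_s^k(\mu_s)=\frac{\mu_s^3}{8\pi}\Big[1+\sum_kf_k^Ca_s^k(\mu_s)\Big].
\end{equation}
Define $l_k$ by $\ln(1+\sum a_ky^k)=\sum l_ky^k$. We solve $\mu_V/\mu_s=\alpha_V(\mu_V)/\alpha_s(\mu_s)$ by iteration and insert the solution in Eq.~(\ref{main}). This gives
\begin{align}
\rho_1&=3l_1-2.579736\,\beta_0,\qquad
\rho_2=3l_2-2.579736\,\beta_1-8.579736\,l_1\beta_0+15.087510\,\beta_0^2,\nonumber\\
\rho_3&=3l_3-2.579736\,\beta_2-8.579736\,l_1\beta_1-(11.159473\,l_2+6l_1^2)\beta_0\nonumber\\
&\quad+37.436410\,\beta_0\beta_1+47.334493\,l_1\beta_0^2-77.919810\,\beta_0^3,\nonumber\\
\rho_4&=3l_4-2.579736\,\beta_3-8.579736\,l_1\beta_2-(11.159473\,l_2+6l_1^2)\beta_1-(13.739209\,l_3+18l_1l_2)\beta_0\nonumber\\
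&\quad+44.697799\big(\beta_0\beta_2+\tfrac12\beta_1^2\big)+107.089847\,l_1\beta_0\beta_1+(92.032292\,l_2+48.145066\,l_1^2)\beta_0^2\nonumber\\
&\quad-326.796853\,\beta_0^2\beta_1-328.428415\,l_1\beta_0^3+584.784009\,\beta_0^4. \label{rho}
\end{align}
The first three orders reproduce the constants $c^{\rm C}_{\psi,1},c^{\rm C}_{\psi,2},c^{\rm C}_{\psi,3}$ of Ref.~\cite{Shen}. The four-loop coefficient $a_4$ enters $f_4^C$ only as $3a_4$. Its leading term is the bubble chain, $a_4=(10/9)^4n_f^4+a_4^{(3)}n_f^3+\cdots$. We keep $a_4^{(3)}$ as a parameter.

\subsection{The N$^4$LO rate and the PMC scales}

Write $\Gamma=r_{1,0}\,a_s^3(\mu_s)[1+\sum_k\gamma_ka_s^k(\mu_s)]$. To identify the highest powers of $n_f$, count $n_f\alpha_s$ as a quantity of order one. The Coulomb factor then starts at order one, and a single hard gluon with its bubble chain is of order $\alpha_s$.

Everything else in Eq.~(\ref{master}) is of order $\alpha_s^2$ or smaller. This includes two or more hard gluons, the $1/m_b$ and $1/m_b^2$ potentials, the kinetic correction, the $E_1/m_b$ term, ultrasoft effects, and annihilation through light-quark loops. These terms carry at most $n_f^{k-2}$ in $\gamma_k$.

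The bubble chain of $c_v$ was studied by Braaten and Chen~\cite{BC}. In our normalization (Appendix~\ref{appB}) it is
\begin{equation}
c_v=1-8C_Fa_s(\mu)\Big[1+z\,\beta_0a_s+(z^2+\sigma_2)(\beta_0a_s)^2+(z^3+3\sigma_2z+\sigma_3)(\beta_0a_s)^3+\cdots\Big], \label{chain}
\end{equation}
with $z=\frac{11}{12}+\ln(\mu^2/m_b^2)$, $\sigma_2=\frac{59}{16}+4\z2$ and $\sigma_3=12\z3-\frac{477}{32}$. Let $F_k\beta_0^k$ be the leading-$n_f$ part of $f_k^C$. Multiplying $c_v^2$ by the Coulomb factor gives
\begin{equation}
\gamma_4=f_4^C-16C_F\beta_0^3\big[z^3+F_1z^2+(F_2+3\sigma_2)z+F_3+\sigma_2F_1+\sigma_3\big]+O(n_f^2). \label{gam4}
\end{equation}

In the $V$-scheme this formula holds with $f_4^C\to f_4^V$, $z=-\frac34+\ln(\mu_V^2/m_b^2)$ and $F_{1,2,3}=-2.579736$, $18.415030$, $-119.70298$. It then contains no unknown quantity. In the $\MS$ scheme, $\mu=\mu_s$ and $F_{1,2,3}=2.420264$, $7.883455$, $-12.210962$, so that
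\begin{equation}
\gamma_4=40.6519\,n_f^4+\Big[3a_4^{(3)}-2333.43+\tfrac{512}{81}\big(z^3+2.42026z^2+38.6852z+12.1569\big)\Big]n_f^3+O(n_f^2). \label{gamMS}
\end{equation}

In the multi-scale PMC~\cite{BMW,Shen} the series is arranged as
\begin{equation}
\Gamma=\sum_{i\ge1}\sum_{j\ge0}\frac{r_{i+j,j}}{j!}\Big(-\frac{d}{d\ln\mu^2}\Big)^ja_s^{i+2}(\mu),
\end{equation}
and the sum over $j$ at fixed $i$ defines $r_{i,0}\,a_s^{i+2}(Q_i)$. The terms of order $a_s^7$ that contain $n_f^4$ or $n_f^3$ are
\begin{equation}
3\beta_3r_{2,1}+15\beta_0\beta_2r_{3,2}+37\beta_0^2\beta_1r_{4,3}+20\beta_0^3r_{5,3}+15\beta_0^4r_{5,4}.
\end{equation}
Equation~(\ref{gamMS}) therefore fixes $r_{5,4}$ and $r_{5,3}$. At $\mu=\mu_s$,
\begin{equation}
r_{j+1,j}/r_{1,0}=0.806755,\quad 1.313909,\quad -1.221096,\quad 13.72001\qquad(j=1,\dots,4),
\end{equation}
of which the last is new. Treat these numbers as moments, and call the corresponding central moments $m_2=0.663056$, $m_3=-3.350945$ and $m_4=21.52065$. Expanding about $Q_0=\mu_s\,e^{-0.806755/2}$ gives
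\begin{equation}
\ln\frac{Q_0^2}{Q_1^2}=2m_2\beta_0a_0+\big(\tfrac52m_2\beta_1+\tfrac{10}3m_3\beta_0^2\big)a_0^2
+\big[3m_2\beta_2+9m_3\beta_0\beta_1+(5m_4-8m_2^2)\beta_0^3\big]a_0^3,
\end{equation}
where $a_0=a_s(Q_0)$. In terms of $a_s=a_s(\mu_r)$ and $D=\ln(\mu_r^2/Q_0^2)$ this reads
\begin{align}
\ln\frac{Q_0^2}{Q_1^2}&=1.32611\,\beta_0a_s+\big[1.65764\,\beta_1+(1.32611D-11.1698)\beta_0^2\big]a_s^2\nonumber\\
&\quad+\big[1.98917\,\beta_2+(4.64139D-30.1585)\beta_0\beta_1+(104.086-22.3396D+1.32611D^2)\beta_0^3\big]a_s^3. \label{Q1}
\end{align}
The first line is the result of Ref.~\cite{Shen}. The second line is the complete N$^3$LL term, and it does not involve $a_4^{(3)}$.

For the inputs of Sec.~III we also find $r_{5,3}/r_{1,0}=-7.35-0.50625\,a_4^{(3)}$. With $Q_0'=1.1093\,\mu_s$ and $D'=\ln(\mu_r^2/Q_0'^2)$, the second scale to N$^2$LL accuracy is
\begin{equation}
\ln\frac{Q_0'^2}{Q_2^2}=1.4410\,\beta_0a_s+\big[1.7292\,\beta_1+(1.4410D'+2.65+0.05584\,a_4^{(3)})\beta_0^2\big]a_s^2.
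\end{equation}

\section{Numerical results}

All numbers below are evaluations of the displayed formulas. For comparison with Ref.~\cite{Shen} we keep its inputs: $n_f=4$, $m_b=4.922$ GeV, $r_{1,0}=0.0734844$ GeV and $\ln\alpha_s(\mu_s)=-1.1782$. They give $\mu_s=2.020$ GeV and correspond to $\Lambda_{\rm QCD}=0.3015$ GeV in the four-loop expansion of $\alpha_s$. With $a_{1,2,3}=5.8889$, $211.085$, $3160.99$, Eq.~(\ref{rho}) gives
\begin{equation}
f_{1,2,3}^C=-3.831,\quad 1082.85,\quad -31286;\qquad f_4^C=2.3974\times10^6+3a_4.
\end{equation}

We first consider the PMC scale. At $\mu_r=m_b$, Eq.~(\ref{Q1}) becomes
\begin{equation}
\ln(Q_0^2/Q_1^2)=0.190-0.134+0.127,\qquad Q_0=1.350~{\rm GeV}.
\end{equation}
The first two terms give $Q_1=1.31$ GeV and $r_{1,0}a_s^3(Q_1)=2.29$ keV, as in Ref.~\cite{Shen}. The new term changes these values to $1.23$ GeV and $2.62$ keV. With the other scales unchanged, the PMC rate moves from $1.27$ to $1.60$ keV.

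This shift exceeds the total error quoted in Ref.~\cite{Shen}. It is about twenty times the $0.015$ keV assigned there to unknown orders. The next terms of $Q_2$, $Q_3$ and $Q_4$ may compensate for part of it, so we do not offer $1.60$ keV as a prediction.

The $\beta_0^3$ term of Eq.~(\ref{Q1}) also enters the single PMC scale. By itself it contributes $-0.16$ to $\ln Q_*^2$, whereas Ref.~\cite{Huang} allows $\pm0.065$ for the whole N$^3$LL term. The alternating, slowly decreasing terms are what the pole of Eq.~(\ref{lin}) at $u=-1$ suggests. The PMC moves this behavior from the series for the rate into the series for the scale.

For a numerical estimate we use the exponential form of Eq.~(\ref{main}), in which the terms with several insertions have small coefficients:
\begin{equation}
\Gamma_n=r_{1,0}\,a_s^3(\mu_r)\exp\sum_{k=1}^n(\rho_k+\lambda_k)\,a_s^k(\mu_r). \label{exp}
\end{equation}
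The $\lambda_k$ contain all hard, non-Coulomb and ultrasoft terms. We take the N$^3$LO coefficients of Refs.~\cite{Beneke14,Shen} with one common factorization scale, whose dependence then cancels. They are $\gamma_{1,2,3}=-25.165$, $2812.5$, $-1.7044\times10^5$. Re-expansion in $a_s(\mu_r)$, with $\Delta=\ln(\mu_r^2/\mu_s^2)$, gives
\begin{align}
\rho_1&=-3.831+25\Delta,\qquad \rho_2=1075.5+122.07\Delta+104.17\Delta^2,\nonumber\\
\rho_3&=-27156+18948\Delta+1659.0\Delta^2+578.70\Delta^3,\nonumber\\
\rho_4&=3a_4+10^3\,(1707.06-545.93\Delta+248.19\Delta^2+17.389\Delta^3+3.6169\Delta^4),\nonumber\\
\lambda_1&=-21.333,\qquad \lambda_2=1420.4-177.78\Delta,\qquad \lambda_3=-77822+22578\Delta-1481.5\Delta^2.
\end{align}

Two inputs at fourth order are estimates. For $\lambda_4$ we keep only the chain term $-16C_F\beta_0^3(z^3+3\sigma_2z+\sigma_3)$ at $\mu=\mu_r$, which contains its full $n_f^3$ part. For $a_4$ we take the Pad\'e value $a_3^2/a_2=4.7\times10^4$ with a $100\%$ error. The results are in Table~\ref{tab}.

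\begin{table}[htb]
\centering
\begin{tabular}{cc|cccc|cccc|cc}
\hline
$\mu_r$ & $\alpha_s$ & $\rho_1a_s$ & $\rho_2a_s^2$ & $\rho_3a_s^3$ & $\rho_4a_s^4$ & $\lambda_1a_s$ & $\lambda_2a_s^2$ & $\lambda_3a_s^3$ & $\lambda_4a_s^4$ & $\Gamma_3$ & $\Gamma_4$\\
\hline
3 & 0.2582 & 0.328 & 0.522 & $-0.094$ & 0.282 & $-0.438$ & 0.540 & $-0.528$ & 0.006 & 0.89 & 1.18\\
3.5 & 0.2433 & 0.458 & 0.501 & $-0.026$ & 0.222 & $-0.413$ & 0.459 & $-0.398$ & $-0.012$ & 0.95 & 1.18\\
4.922 & 0.2162 & 0.700 & 0.480 & 0.077 & 0.157 & $-0.367$ & 0.327 & $-0.215$ & $-0.031$ & 1.02 & 1.16\\
10 & 0.1762 & 1.068 & 0.498 & 0.191 & 0.139 & $-0.299$ & 0.167 & $-0.057$ & $-0.040$ & 0.97 & 1.07\\
\hline
\end{tabular}
\caption{The terms in the exponent of Eq.~(\ref{exp}) and the resulting rates. Scales are in GeV and rates in keV. The $\lambda_4$ column contains only the bubble chain.}\label{tab}
\end{table}

The fourth-order Coulomb term is positive at every scale in the table. At $\mu_r=m_b$ the new terms raise the rate by $13\%$, to
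\begin{equation}
\Gamma_{\Upsilon(1S)\to\ell^+\ell^-}=1.16\,{}^{+0.03}_{-0.08}\,(\mu_r)\pm0.01\,(a_4)\pm0.25\,(\lambda_4)~{\rm keV}. \label{final}
\end{equation}
The first error is the spread in Table~\ref{tab}. Over the same range of scales, the residual dependence in Ref.~\cite{Shen} is ${}^{+0.13}_{-0.18}$ keV. The last error assumes that the missing part of $\lambda_4a_s^4$ can be as large as $\lambda_3a_s^3$ at $\mu_r=m_b$. It is an estimate and not a bound.

If the exponential is expanded and truncated, the rate at $\mu_r=m_b$ rises from $0.87$ to $1.04$ keV, which lies within this error. In either form the new terms remove about $40\%$ of the gap to the measured value. Equation~(\ref{final}) does not include input uncertainties, charm-mass effects or non-perturbative corrections~\cite{Beneke14,Rauh}.

\section{Summary}

We have obtained the complete fourth-order Coulomb correction to the $1S$ wavefunction at the origin, Eqs.~(\ref{main})--(\ref{Rfour}) and (\ref{fV}). It holds for any logarithmically running potential, and so applies also to other heavy-quark ground states. It determines the $n_f^4$ and $n_f^3$ terms of the N$^4$LO leptonic rate, Eq.~(\ref{gam4}), and the N$^3$LL term of the leading PMC scale, Eq.~(\ref{Q1}).

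The new terms move the perturbative rate toward the data. They also show that the earlier PMC analyses underestimated the truncation error of their scales, and our total error is accordingly larger than theirs. The main remaining uncertainty is the non-Coulomb N$^4$LO correction, which includes the four-loop coefficient of $c_v$.

\appendix

\section{The sums and the coefficients $R_I$}\label{appA}

\subsection*{Vectors}

All sums are nested with strict inequalities. Those written $H$ run below $n$, and those written $t$ run above $n$. For example,
\begin{equation}
H_k=\sum_{j<n}j^{-k},\qquad H_{2,1}=\sum_{n>i>j}i^{-2}j^{-1},\qquad t_k=\sum_{j>n}j^{-k},\qquad t_{2,1}=\sum_{i>j>n}i^{-2}j^{-1}.
\end{equation}
By Eq.~(\ref{comp}), $(P_k)_0=0$ for $k\ge1$, and for $n\ge1$
\begin{equation}
(P_1)_n=-\frac1n,\qquad (P_2)_n=\frac{2H_1}n,\qquad (P_3)_n=-\frac{6H_{1,1}}n,\qquad (P_4)_n=\frac{24H_{1,1,1}}n.
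\end{equation}
Let $\kappa_k=(-1)^k(k-1)!\,(\z{k}-1)$. The product $e_ue_v=e_{u+v}\Gamma(2+u+v)/[\Gamma(2+u)\Gamma(2+v)]$ gives
\begin{align}
P_1^2&=P_2+\kappa_2,& P_1P_3&=P_4+3\kappa_2P_2+3\kappa_3P_1+\kappa_4,\nonumber\\
P_1P_2&=P_3+2\kappa_2P_1+\kappa_3,& P_2^2&=P_4+4\kappa_2P_2+4\kappa_3P_1+\kappa_4+2\kappa_2^2, \label{prod}
\end{align}
as well as $\ip{P_1}{P_4}=\kappa_5$ and $\ip{P_2}{P_3}=\kappa_5+6\kappa_2\kappa_3$.

Define $\phi_k=GP_k$ for $k\ge1$, $\phi_0=G\phi_1$, $\xi_k=\ell\phi_k$ and $g=G\xi_1$. Then $(\xi_k)_0=\ip{P_1}{\phi_k}$. For $n\ge1$, Eqs.~(\ref{comm}) and (\ref{prod}) give
\begin{align}
n(\xi_1)_n&=2H_1/n+H_2+1-(n+1)t_2,\nonumber\\
n(\xi_2)_n&=2(n+1)\big[(H_1+1/n)t_2+t_{2,1}\big]-2\big[(3H_{1,1}+\z2)/n+H_{2,1}+H_1+1\big],\nonumber\\
n(\xi_0)_n&=(\xi_1)_n+H_3-1+(n+1)(t_2-t_3). \label{xi}
\end{align}

\subsection*{Sums}

We need the following inner products:
\begin{gather}
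M_{jk}=\ip{P_j}{\phi_k},\qquad O_k=\ip{\phi_1}{\phi_k},\qquad T_k=\ip{\phi_k}{\xi_1},\qquad T_{2k}=\ip{\phi_2}{\xi_k},\nonumber\\
U_k=\ip{\xi_k}{g},\qquad V_k=\ip{\phi_k}{P_2\phi_1}=\ip{\xi_k}{\xi_1}-\kappa_2O_k.
\end{gather}
Products of $H$'s, and products of $t$'s, are expanded by splitting the summation region. In Eq.~(\ref{xi}) every $t$ carries a factor $n+1$, which cancels the denominator of the inner product. Only two kinds of sum therefore occur, for strings of indices $v$ and $w$:
\begin{equation}
\sum_{n\ge1}\frac{t_vH_w}{n^k}=\zeta(v,k,w),\qquad Z(k,w)=\sum_{n\ge1}\frac{H_w}{n^k(n+1)}.
\end{equation}
Partial fractions give $Z(k,w)=\zeta(k,w)-Z(k-1,w)$ for $k\ge2$. Telescoping gives $Z(1,w)=Z(w)$ and $Z(1)=1$. For example,
\begin{equation}
T_1=-2Z(4,1)-Z(3,2)-Z(3)+\zeta(2,3).
\end{equation}
The resulting multiple zeta values have weight at most eight, and their reductions are tabulated in Ref.~\cite{MZV}. We find
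\begin{align}
M_{11}&=1-\z2+\z3,\qquad M_{12}=-2+2\z3-\tfrac12\z4,\qquad M_{13}=6-6\z4+12\z5-6\z2\z3,\nonumber\\
M_{14}&=-24+24\z5-18\z6+12\z3^2,\qquad M_{22}=4+4\z2-11\z4-6\z5+4\z2\z3,\nonumber\\
M_{23}&=-12-12\z2-12\z3+24\z5+12\z2\z3-\tfrac{11}4\z6,\nonumber\\
O_0&=\z5-O_1,\qquad O_1=\z4-M_{11},\qquad O_2=-4\z5+2\z2\z3-M_{12},\qquad O_3=\tfrac{69}8\z6-6\z3^2-M_{13},\nonumber\\
T_0&=-2+3\z3-\tfrac94\z4-\tfrac32\z5+\z2\z3+\tfrac{23}{12}\z6-\z3^2=0.097823,\nonumber\\
T_1&=2-3\z3+\tfrac54\z4+6\z5-3\z2\z3=0.036387,\nonumber\\
T_2&=-4-4\z2+2\z3+\tfrac{23}2\z4-\z5-2\z2\z3-\tfrac{79}{24}\z6+3\z3^2=0.265626,\nonumber\\
T_3&=12+12\z2+6\z3-\tfrac32\z4-36\z5-6\z2\z3+\tfrac{101}8\z6+\tfrac{63}4\z7-18\z2\z5+\tfrac{21}2\z3\z4=-0.181255,\nonumber\\
T_{20}&=4+4\z2-2\z3-\tfrac{19}2\z4+5\z5-\tfrac{11}3\z6-\tfrac{77}4\z7+10\z2\z5+\tfrac52\z3\z4=0.246522,\nonumber\\
T_{22}&=8+16\z2+16\z3-2\z4-18\z5-20\z2\z3+\tfrac{17}{12}\z6+4\z3^2+\tfrac{11}4\z7+8\z2\z5-13\z3\z4=-0.097379,\nonumber\\
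V_0&=4+4\z2-6\z3-\tfrac{13}2\z4+16\z5-4\z2\z3-\tfrac{13}6\z6-3\z3^2-\tfrac{67}4\z7+5\z2\z5+8\z3\z4=0.521506,\nonumber\\
V_1&=-4-4\z2+6\z3+\tfrac{21}2\z4-17\z5+4\z2\z3-\tfrac{107}8\z6+11\z3^2=0.565830,\nonumber\\
V_2&=8+16\z2+8\z3-4\z4-34\z5-12\z2\z3+\tfrac{52}3\z6+2\z3^2+\tfrac{169}4\z7+36\z2\z5-81\z3\z4=-0.228246,\nonumber\\
U_0&=-4-4\z2+4\z3+9\z4+\z5-4\z2\z3+\tfrac{21}8\z6+\z3^2+\tfrac{89}8\z7-8\z2\z5+\tfrac14\z3\z4\nonumber\\
&\quad-\tfrac{41}3\z8+12\z3\z5-5\z{6,2}=0.256159,\nonumber\\
U_1&=4+4\z2-4\z3-11\z4-4\z5+6\z2\z3+\tfrac12\z6-2\z3^2+2\z7-4\z2\z5+\tfrac92\z3\z4=0.249409,\nonumber\\
U_2&=-8-16\z2-12\z3+5\z4+38\z5+12\z2\z3-\tfrac{22}3\z6-10\z3^2-\tfrac{33}4\z7-4\z2\z5+13\z3\z4\nonumber\\
&\quad+\tfrac{127}{18}\z8+6\z3\z5-6\z2\z3^2+3\z{6,2}=0.016028.
\end{align}
Three further sums have no factor $1/(n+1)$:
\begin{align}
Y_1&=\textstyle\sum_n(\phi_2)_n^2=\tfrac{37}6\z6-4\z3^2=0.493852,\nonumber\\
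Y_2&=\textstyle\sum_n(\phi_2)_ng_n=4\z5-2\z2\z3-\tfrac{53}{12}\z6+3\z3^2+\tfrac{69}4\z7-10\z2\z5=0.371907,\nonumber\\
Y_3&=\textstyle\sum_ng_n^2=\z4-9\z5+4\z2\z3-\tfrac{115}{24}\z6+3\z3^2-\tfrac{121}4\z7+19\z2\z5-\z3\z4\nonumber\\
&\quad+\tfrac{3247}{36}\z8-84\z3\z5+6\z2\z3^2+30\z{6,2}=0.379850.
\end{align}
The decimal values allow each reduction to be checked against its defining series.

\subsection*{The series in $d_k$}

Iterating Eq.~(\ref{iter}) gives
\begin{equation}
h=1+d_1\phi_1+\big[d_2\phi_2+d_1^2g\big]+\big[d_3\phi_3+d_1d_2\,G(\xi_2+P_2\phi_1)+d_1^3\,G(\ell g-M_{11}\phi_1)\big]+\cdots.
\end{equation}
The third-order term is needed only inside inner products, where $G$ and $P_k$ can be moved to the other side. The nonzero coefficients of $\epsilon=\sum_I\epsilon_Id_I$ are
\begin{gather}
\epsilon_{11}=M_{11},\qquad \epsilon_{12}=2M_{12},\qquad \epsilon_{111}=T_1,\qquad \epsilon_{13}=2M_{13},\nonumber\\
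\epsilon_{22}=M_{22},\qquad \epsilon_{112}=2T_2+V_1,\qquad \epsilon_{1111}=U_1-M_{11}O_1.
\end{gather}
Equation~(\ref{Nid}), with $\sum_nf_nf_n'=\ip{f}{(1+K)f'}$, gives those of $N-1$:
\begin{gather}
N_1=1,\qquad N_{11}=\z4,\qquad N_{12}=2(M_{12}+O_2)+4M_{11},\qquad N_{111}=2(T_0+T_1)+O_1,\nonumber\\
N_{13}=2(M_{13}+O_3)+6M_{12},\qquad N_{22}=Y_1+4M_{12},\nonumber\\
N_{112}=2(Y_2+T_2+T_{20}+V_0+V_1+O_2)+6T_1,\qquad N_{1111}=Y_3+2(U_0+U_1+T_0-\z5M_{11}).
\end{gather}
Equation~(\ref{Aid}) can be written as
\begin{equation}
A=1+\sum_{k\ge1}d_k\big[(-1)^kk!\,\z{k+1}+\ip{G(P_k\chi)}{\delta h}\big]-\epsilon\sum_{n\ge1}\frac{h_n}n .
\end{equation}
From Eqs.~(\ref{comp}) and (\ref{prod}),
\begin{align}
G(P_1\chi)&=P_1-\tfrac12P_2-\phi_2,\nonumber\\
G(P_2\chi)&=-2P_1+P_2-\tfrac13P_3-2\z2\phi_1-\phi_3,\nonumber\\
G(P_3\chi)&=6P_1-3P_2+P_3-\tfrac14P_4+6\z3\phi_1-3\z2\phi_2-\phi_4 .
\end{align}
Hence $A_k=(-1)^kk!\,\z{k+1}$, and
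\begin{align}
A_{11}&=\kappa_2-\tfrac12\kappa_3-M_{12},\nonumber\\
A_{12}&=2\kappa_3-2\kappa_2-\kappa_2^2-\tfrac56\kappa_4-M_{22}-M_{13}-2\z2M_{11},\nonumber\\
A_{111}&=M_{12}-\tfrac12M_{13}+M_{11}^2-T_2,\nonumber\\
A_{13}&=6\kappa_2-3\kappa_3+2\kappa_4-\tfrac34\kappa_5-3\kappa_2\kappa_3-M_{23}-M_{14}-3\z2M_{12}+6\z3M_{11},\nonumber\\
A_{22}&=-2\kappa_3+\kappa_4+2\kappa_2^2-\tfrac13\kappa_5-2\kappa_2\kappa_3-M_{23}-2\z2M_{12},\nonumber\\
A_{112}&=M_{22}-\tfrac12M_{23}+2M_{13}-\tfrac56M_{14}+\big(4\kappa_2-3\kappa_3-\tfrac12\z4\big)M_{11}-(4\kappa_2+\kappa_3)M_{12}\nonumber\\
&\quad-2\z2T_1-T_3-T_{22}-V_2,\nonumber\\
A_{1111}&=T_2-\tfrac12T_3-U_2-M_{11}\big(M_{11}-\tfrac32M_{12}-O_2-2T_1\big).
\end{align}
The coefficients of $\Phi=2\ln A-\ln N=\sum_I\Phi_Id_I$ follow:
\begin{align}
\Phi_1&=-1-2\z2,\qquad \Phi_2=4\z3,\qquad \Phi_3=-12\z4,\qquad \Phi_4=48\z5,\nonumber\\
\Phi_{11}&=\tfrac12+2\z2-2\z3-\tfrac52\z4,\qquad \Phi_{12}=-4-8\z2-12\z3+29\z4-4\z5,\nonumber\\
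\Phi_{111}&=\tfrac23+3\z2+5\z3-6\z4-19\z5+8\z2\z3+\tfrac{19}{12}\z6-2\z3^2,\nonumber\\
\Phi_{13}&=12+36\z2+24\z3+27\z4-60\z5-36\z2\z3+\tfrac{17}2\z6,\nonumber\\
\Phi_{22}&=8+16\z2+16\z3+24\z4-32\z5-24\z2\z3+\tfrac{17}6\z6,\nonumber\\
\Phi_{112}&=-12-36\z2-30\z3-\tfrac{209}2\z4+98\z5+54\z2\z3+\tfrac{895}{12}\z6-36\z3^2-84\z7-98\z2\z5+181\z3\z4,\nonumber\\
\Phi_{1111}&=\tfrac{13}4+11\z2+7\z3+27\z4+3\z5-24\z2\z3-\tfrac{237}8\z6+12\z3^2+\tfrac{19}4\z7+3\z2\z5-\tfrac{19}2\z3\z4\nonumber\\
&\quad-\tfrac{1063}{16}\z8+66\z3\z5-6\z2\z3^2-26\z{6,2}. \label{Phi}
\end{align}

\subsection*{The series in $v_k$}

We use $\Omega(u)=1+u+\frac34\z2(u^2+u^3)+\frac{75}{64}\z4u^4+\cdots$ and solve Eq.~(\ref{dk}) with $d_0=-\epsilon$. The coefficients of $\tau=\sum_I\tau_Iv_I$ are
\begin{align}
\tau_1&=1,\qquad \tau_2=\tfrac32\z2,\qquad \tau_3=\tfrac92\z2,\qquad \tau_4=\tfrac{225}8\z4,\qquad \tau_{11}=-\tfrac12-\z2+\z3,\nonumber\\
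\tau_{12}&=-2-7\z2+8\z3-\z4,\qquad \tau_{111}=\tfrac{11}6+3\z2-6\z3+\tfrac54\z4+6\z5-3\z2\z3,\nonumber\\
\tau_{13}&=-\tfrac92\z2+12\z3-\tfrac{75}2\z4+24\z5-3\z2\z3,\qquad \tau_{22}=-3\z2+12\z3-\tfrac{253}{16}\z4-6\z5+4\z2\z3,\nonumber\\
\tau_{112}&=2+\tfrac{21}2\z2-38\z3+\tfrac{103}2\z4+17\z5-21\z2\z3-\tfrac{479}{24}\z6+17\z3^2,\nonumber\\
\tau_{1111}&=-\tfrac{19}{12}-4\z2+16\z3-\tfrac{73}4\z4-28\z5+19\z2\z3+\tfrac94\z6-\tfrac52\z3^2+2\z7-4\z2\z5+\tfrac72\z3\z4. \label{tau}
\end{align}
Through third order, $e^{2\tau}$ reproduces the $\beta_0^2$ and $\beta_0^3$ terms of the energy level in Ref.~\cite{BKS}. The corresponding $d_k$ are
\begin{align}
d_1&=v_1+2v_2-v_1^2+\tfrac92\z2v_3-\big(4+\tfrac32\z2\big)v_1v_2+(1+\z2-\z3)v_1^3\nonumber\\
&\quad+18\z2v_4-(6+9\z2)v_1v_3-6\z2v_2^2+\big(7+\tfrac{25}2\z2-12\z3+\z4\big)v_1^2v_2\nonumber\\
&\quad-\big(\tfrac52+4\z2-7\z3+\tfrac54\z4+6\z5-3\z2\z3\big)v_1^4,\nonumber\\
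d_2&=v_2+3v_3-v_1v_2+9\z2v_4-6v_1v_3-\tfrac32\z2v_2^2+(1+\z2-\z3)v_1^2v_2,\nonumber\\
d_3&=v_3+4v_4-v_1v_3,\qquad d_4=v_4. \label{dv}
\end{align}
Inserting Eqs.~(\ref{Phi})--(\ref{dv}) into $3\tau+\Phi$ gives Eqs.~(\ref{Rlow}) and (\ref{Rfour}).

\section{The hard-gluon chain}\label{appB}

We rederive the bubble chain of Ref.~\cite{BC} in the form used above. Set $m_b=1$, give both heavy quarks the momentum $p$ with $p^2=1$, and multiply the gluon propagator by $(-k^2)^{-u}$.

After the spatial average, the numerator of the vertex is $\frac43k_0^2+\frac23k^2-4$. Up to scaleless integrals, $k_0^2$ may be replaced by $k^4/4$. By symmetry under $k\to-k$, the product $[(k^2+2p\cdot k)(k^2-2p\cdot k)]^{-1}$ may be replaced by $[k^2(k^2+2p\cdot k)]^{-1}$. The only integral needed is
\begin{equation}
I(\nu)=\int\frac{d^4k}{i\pi^2}\,\frac1{(-k^2-2p\cdot k)(-k^2)^\nu}=\frac{\Gamma(3-2\nu)\,\Gamma(\nu-1)}{\Gamma(3-\nu)}.
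\end{equation}
With $J=\Gamma(u)\Gamma(1-2u)/\Gamma(3-u)$, the vertex correction is
\begin{equation}
C_Fa_s\big[-\tfrac13I(u)+\tfrac23I(1+u)+4I(2+u)\big]=2C_Fa_s\,\frac{(1-u)(3+u)}{1+2u}\,J.
\end{equation}
The on-shell field renormalization adds $-6C_Fa_s(1-u^2)J$~\cite{BC,BG}. The sum is $-8C_Fa_sB(u)$, where
\begin{equation}
B(u)=\frac{(1-u)(4+3u)\,\Gamma(1+u)\,\Gamma(1-2u)}{2(1+2u)\,\Gamma(3-u)}
=\exp\Big[-\frac34u+\frac{\sigma_2}2u^2+\frac{\sigma_3}6u^3+\cdots\Big].
\end{equation}
This is regular at $u=0$. The coefficient of $(\beta_0a_s)^k$ in Eq.~(\ref{chain}) is the $k$th derivative of $(e^{5/3}\mu^2/m_b^2)^uB(u)$ at $u=0$. In the $V$-scheme the factor $e^{5/3}$ is absent.

At $\mu=m_b$ the two- and three-loop terms are
\begin{equation}
\tfrac{11}{18}\,C_FT_Fn_f\Big(\frac{\alpha_s}\pi\Big)^2,\qquad
-\Big(\tfrac{163}{162}+\tfrac{4\pi^2}{27}\Big)C_FT_F^2n_f^2\Big(\frac{\alpha_s}\pi\Big)^3,
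\end{equation}
in agreement with Refs.~\cite{cv2,cv3}.

\end{document}
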